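\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title[A pointwise proof of sharp eigenvalue estimates]{A pointwise proof of the sharp estimates for eigenvalues of localization operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimates of Kulikov and Dam Larsen for the number of eigenvalues of the operator $P_{cA}\F^{-1}P_B\F P_{cA}$ between $\eps$ and $1-\eps$. It covers every $\eps\in(0,\frac12)$ and any two bounded sets whose boundaries have finite upper Minkowski content, and it gives the sharp bound recently obtained in this generality by Azimifard, Hughes, Israel and Mayeli. The main step is a pointwise inequality for the sum of squares of the corresponding eigenfunctions, which we then integrate. No Whitney decomposition, Schatten quasi-norms or results on prolate spheroidal functions are needed.
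\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

\subsection{Time-frequency localization operator}
We normalize the Fourier transform on $L^2(\R^d)$ by
\[
\F f(\xi)=\hat f(\xi)=\int_{\R^d}e^{-2\pi i x\cdot\xi}f(x)\,dx,
\]
and write $\check f=\F^{-1}f$. Let $P_A$ be multiplication by $1_A$ and let $Q_B=\F^{-1}P_B\F$. Two bounded measurable sets $A,B\subset\R^d$ determine the localization operator
\[
S_{A,B}=P_AQ_BP_A .
\]
It is a non-negative contraction with trace $|A||B|$. We list its eigenvalues with multiplicity as $\lambda_1(A,B)\ge\lambda_2(A,B)\ge\ldots$, and for $0<\eps<\frac12$ we put
\begin{align*}
\Lambda_\eps(A,B)&=|\{n:\eps<\lambda_n(A,B)\le 1-\eps\}|,\\
\Lambda^-_\eps(A,B)&=|\{n:\eps<\lambda_n(A,B)\le \tfrac12\}|.
\end{align*}
When $A$ is dilated by a large factor $c$, about $c^d|A||B|$ eigenvalues gather near $1$. The eigenvalues counted by $\Lambda_\eps(cA,B)$ form the plunge region, in which the sequence drops from $1$ to $0$. For two intervals and fixed $\eps$ its size was found by Landau and Widom \cite{LW}. We are concerned with bounds that are uniform in both $c$ and $\eps$, such as those used in \cite{KDL} to prove area laws.

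\subsection{Main result}
For $\Gamma\subset\R^d$ and $r>0$ let $\Gamma_r=\{x:\dist(x,\Gamma)\le r\}$.

\begin{definition}
A bounded set $\Gamma\subset\R^d$ has finite upper Minkowski content if $|\Gamma_r|=O(r)$ as $r\to0^+$.
\end{definition}

Such a set has measure zero, and for every $r_0>0$ it satisfies
\begin{equation}\label{tube}
|\Gamma_r|\le C(\Gamma,r_0)\,r,\qquad 0<r\le r_0 .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$ and let $A,B\subset\R^d$ be bounded sets of positive measure such that $\partial A$ and $\partial B$ have finite upper Minkowski content. There is $\alpha=\alpha(d,A,B)\ge4$ for which the following holds whenever $c\ge2$. If $\alpha^{-c}<\eps<\frac12$, then
\begin{equation}\label{plunge}
\Lambda_\eps(cA,B)\lesssim c^{d-1}\log(\tfrac1\eps)\log\left(\frac{\alpha c}{\log(\frac1\eps)}\right).
\end{equation}
If $0<\eps\le\alpha^{-c}$, then $\lambda_1(cA,B)\le1-\eps$ and
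\begin{equation}\label{tail}
\Lambda^-_\eps(cA,B)\asymp\left(\frac{\log(\frac1\eps)}{\log\big(\frac1c\log(\frac1\eps)\big)}\right)^d .
\end{equation}
The implied constants depend only on $d$, $A$ and $B$.
\end{theorem}

The statement is known, and our contribution is the proof. Improving on \cite{IM,MRS,HIM}, Kulikov and Dam Larsen proved it when $B$ is a finite union of parallelepipeds with disjoint interiors \cite[Theorem 1.3]{KDL}. For general $B$ they proved it with the last logarithm in \eqref{plunge} squared \cite[Theorem 1.6]{KDL}. They also showed that \eqref{plunge} is sharp for two cubes. The square was removed for $d\ge2$ by Azimifard, Hughes, Israel and Mayeli \cite[Theorem 1.1]{AHIM}, whose proof of \eqref{plunge} is the simplest earlier one that we know. Versions with explicit constants, for $d=1$ and for $B$ a union of boxes, were given by Azimifard \cite{Az1,Az2}.

The proofs in \cite{KDL,AHIM,Az1,Az2} have a common scheme. The operator $P_{(cA)^c}Q_BP_{cA}$ is cut into pieces at all dyadic scales, the singular values of each piece are estimated, and the results are added up using the subadditivity of $\|\cdot\|_p^p$ for the Schatten quasi-norm with $p\asymp1/\log(\frac1\eps)$. In \cite{AHIM} this takes a Whitney decomposition of $cA$, a grid of frequency cubes for each Whitney scale, a weighted sum over that grid, and a tensor product estimate for each pair of cubes. The argument below does not follow this scheme and needs none of these four steps.

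The second half of Theorem \ref{main} is not part of \cite[Theorem 1.1]{AHIM}. In \cite{KDL} it is derived from sharp one-dimensional results of Bonami and Karoui \cite{BK} and Kulikov \cite{K}. Here it comes from Taylor's formula and Lagrange interpolation.

\subsection{Proof strategy}
Let $B$ be as in Theorem \ref{main} and let $\Omega$ be any bounded measurable set; eventually $\Omega=cA$. Throughout the paper $0<\eps<\frac12$ and
\[
L=\log(\tfrac1\eps),\qquad m=\lceil L\rceil\le 3L .
\]
Let $f_1,\dots,f_N$, where $N=\Lambda_\eps(\Omega,B)$, be orthonormal eigenfunctions of $S_{\Omega,B}$ with eigenvalues $\mu_1,\dots,\mu_N\in(\eps,1-\eps]$. They vanish outside $\Omega$ and satisfy
\begin{equation}\label{eigen}
1_\Omega\, Q_Bf_j=\mu_jf_j,\qquad \langle Q_Bf_j,Q_Bf_k\rangle=\mu_j\langle f_j,f_k\rangle .
\end{equation}
As $Q_Bf_j$ is continuous, the first identity defines $f_j$ at every point. We will work with the density
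\[
\rho(x)=\sum_{j=1}^N|f_j(x)|^2,\qquad\text{for which}\qquad \Lambda_\eps(\Omega,B)=\int_\Omega\rho .
\]
The key estimate is the following.

\begin{lemma}\label{pointwise}
If $x\in\Omega$ and $\dist(x,\partial\Omega)\ge m$, then
\[
\rho(x)\le C(d,B)\,\frac{m}{\dist(x,\partial\Omega)} .
\]
\end{lemma}

The idea is as follows. Let $f$ be a unit vector in the span of the $f_j$. Since the $\mu_j$ stay away from $0$, on $\Omega$ the function $f$ agrees with a function of controlled norm with spectrum in $B$. Since they stay away from $1$, it also agrees there with a function of controlled norm with spectrum in $B^c$. After multiplying $f$ by a cutoff supported in $\Omega$ we may use either description, so the Fourier transform of the product must concentrate in a thin neighbourhood of $\partial B$. The Cauchy--Schwarz inequality then bounds $|f(x)|^2$ by the measure of this neighbourhood.

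Close to $\partial\Omega$ we only need a bound for averages of $\rho$.

\begin{lemma}\label{average}
There is $\kappa=\kappa(B)\ge1$ with the following property. If $U$ is a ball of radius $r$ and $n\in\N$ satisfies $(\kappa r/n)^{2n}\le\eps$, then
\[
\int_U\rho\le C(d,B)\,n^d .
\]
\end{lemma}

Estimate \eqref{plunge} follows from these two lemmas by integration, and its last logarithm is the integral of $1/\dist(x,\partial\Omega)$. Applied to a ball containing $\Omega$, Lemma \ref{average} also gives the upper bound in \eqref{tail}. The remaining assertions follow from two rough bounds at the ends of the spectrum.

\begin{lemma}\label{ends}
Let $A,B\subset\R^d$ be bounded measurable sets with non-empty interiors. There is $\gamma=\gamma(A,B)>1$ such that for all $c\ge1$ and all integers $n\ge\gamma c$
\[
\lambda_1(cA,B)\le1-\gamma^{-c},\qquad \lambda_{n^d}(cA,B)\ge\left(\frac{c}{\gamma n}\right)^{2dn}.
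\]
\end{lemma}

To our knowledge Lemma \ref{pointwise} is new, but several of our tools are not. A boundary layer of width comparable to $L$ is treated separately already in \cite{KDL}. High powers of a band-limited function are classical kernels, and with the exponent comparable to $L$ they are applied to this problem in \cite[Section 3]{AHIM}, where they smooth $1_B$ with an error concentrated near $\partial B$. Lemma \ref{average} adapts the standard Taylor argument, as in \cite[Lemma 2.3]{AHIM} and \cite{Az1}. Bounding a dimension through the diagonal of a reproducing kernel is an old device. For Fourier concentration, a related density, which accounts for all eigenvalues above $\eps$, is estimated pointwise by Avron et al.\ \cite{Avron}, and a relative of $\rho$ is known in physics as the entanglement contour \cite{CV}. Finally, the bound for $\lambda_1$ uses a simple form of Nazarov's combination of periodization with Tur\'an's lemma \cite{N}.

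We deduce Theorem \ref{main} from the three lemmas in Section \ref{sec:count}, and prove the lemmas in Sections \ref{sec:density} and \ref{sec:ends}.

\section{Counting the eigenvalues}\label{sec:count}
This section contains the proof of Theorem \ref{main}. We take $\Omega=cA$.

\subsection{Case $\eps>\alpha^{-c}$}\label{sec:plunge}
Here any fixed $\alpha\ge4$ works; its value will be chosen in the next subsection. Note that $m\le3c\log\alpha$.

Lemma \ref{average} with $r=m$ and $n=\lceil e\kappa m\rceil$ shows that the mean value of $\rho$ over the ball $U_y$ with centre $y$ and radius $m$ is $O(1)$, uniformly in $y$. If $x\in(\partial\Omega)_m$, then $U_x\subset(\partial\Omega)_{2m}$. Hence, by Fubini's theorem and \eqref{tube},
\begin{equation}\label{near}
\int_{(\partial\Omega)_m}\rho\le\int_{(\partial\Omega)_{2m}}\left(\frac1{|U_y|}\int_{U_y}\rho\right)dy\lesssim c^d\,|(\partial A)_{2m/c}|\lesssim c^{d-1}m .
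\end{equation}

By \eqref{tube} and $|\Omega|=c^d|A|$ we have $|\Omega\cap(\partial\Omega)_t|\lesssim c^{d-1}\min(t,c)$ for all $t>0$. Lemma \ref{pointwise} and the identity $\frac1\delta=\int_\delta^\infty t^{-2}dt$ therefore give
\begin{equation}\label{far}
\int_{\Omega\setminus(\partial\Omega)_m}\rho\lesssim m\int_m^\infty|\Omega\cap(\partial\Omega)_t|\,\frac{dt}{t^2}\lesssim c^{d-1}m\left(1+\log_+\frac cm\right),
\end{equation}
where $\log_+=\max(\log,0)$. Since $L\le m\le3L$ and $\frac{\alpha c}{L}\ge\frac{\alpha}{\log\alpha}\ge e$, adding \eqref{near} and \eqref{far} proves \eqref{plunge}.

\subsection{Case $\eps\le\alpha^{-c}$}
The sets $A$ and $B$ have positive measure and null boundaries, so their interiors are non-empty and Lemma \ref{ends} applies. For $\alpha\ge\gamma$ it gives $\lambda_1(cA,B)\le1-\eps$. Put
\[
u=\frac Lc,\qquad \nu=\frac L{\log u},\qquad\text{so that}\qquad \eps=u^{-\nu},\qquad\frac\nu c=\frac u{\log u}.
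\]
We have to show that $\Lambda^-_\eps(cA,B)\asymp\nu^d$. As $u\ge\log\alpha$, by the choice of $\alpha$ we may assume that $u$ exceeds any given constant depending on $d$, $A$ and $B$.

For the upper bound, enclose $\Omega$ in a ball of radius $r\asymp c$ and let $n=\lceil\nu\rceil$. For large $u$ we have $\kappa r/n\le u^{-1/2}$, so $(\kappa r/n)^{2n}\le u^{-\nu}=\eps$. By Lemma \ref{average},
\[
\Lambda^-_\eps(cA,B)\le\int_\Omega\rho\lesssim\nu^d .
\]

For the lower bound let $n=\lfloor\frac\nu{2d}\rfloor$. For large $u$ we have $\frac nc\asymp\frac u{\log u}$, and hence
\[
n\ge\gamma c,\qquad \frac{\gamma n}c<u,\qquad n^d\ge4c^d|A||B| .
\]
Lemma \ref{ends} gives $\lambda_{n^d}(cA,B)>u^{-2dn}\ge\eps$. The trace is $c^d|A||B|$, so at most $2c^d|A||B|\le\frac12n^d$ eigenvalues exceed $\frac12$. Thus $\Lambda^-_\eps(cA,B)\ge\frac12n^d\gtrsim\nu^d$, and Theorem \ref{main} follows. \qed

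\section{Density of the eigenfunctions}\label{sec:density}
We now prove Lemmas \ref{pointwise} and \ref{average}. In this section the implied constants depend only on $d$ and $B$.

\subsection{Pointwise bound}
If $\xi\in B\triangle(B+t)$, then the segment from $\xi$ to $\xi-t$ meets $\partial B$. Therefore, for all $t\neq0$,
\begin{equation}\label{shift}
B\triangle(B+t)\subset(\partial B)_{|t|},\qquad |B\triangle(B+t)|\lesssim|t| .
\end{equation}
The second bound follows from \eqref{tube} if $|t|\le1$, and from $|B\triangle(B+t)|\le2|B|$ otherwise.

\begin{proof}[Proof of Lemma \ref{pointwise}]
Translating $\Omega$, we may assume that $x=0$. Put $\delta=\dist(0,\partial\Omega)$ and $\ell=m/\delta\le1$. The number $\rho(0)$ is the maximum of $|f(0)|^2$ over all $f=\sum a_jf_j$ with $\sum|a_j|^2\le1$. So we fix such an $f$ and show that $|f(0)|\lesssim\ell^{1/2}$.

Consider the functions
\[
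g=\sum_j\frac{a_j}{\mu_j}\,Q_Bf_j,\qquad h=\sum_j\frac{a_j}{1-\mu_j}\,(f_j-Q_Bf_j).
\]
Then $\hat g=0$ outside $B$ and $\hat h=0$ on $B$. By \eqref{eigen},
\begin{equation}\label{two}
f=g=h\ \text{ on }\Omega,\qquad \|g\|_2^2=\sum_j\frac{|a_j|^2}{\mu_j}\le e^m,\qquad\|h\|_2^2=\sum_j\frac{|a_j|^2}{1-\mu_j}\le e^m .
\end{equation}

Next we choose the cutoff. Fix a Schwartz function $\psi\ge0$, depending only on $d$, such that $\psi(0)>1$ and $\check\psi$ is supported in the open unit ball. The square of the Fourier transform of a suitable real even bump function will do. Fix also $K$ such that $\psi(t)\le e^{-1}$ for $|t|>K$. Let $\phi$ be the probability density proportional to $\psi(t/\ell)^m$, and let $\chi=\check\phi$. Then $|\chi|\le1$. Moreover, $\chi$ is a convolution of $m$ functions supported in $\{|y|<1/\ell\}$, so it is supported in $\{|y|<\delta\}\subset\Omega$. Finally,
\begin{equation}\label{moment}
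\int_{|t|>K\ell}|t|^{1/2}\phi(t)\,dt=\ell^{1/2}\,\frac{\int_{|t|>K}|t|^{1/2}\psi(t)^m\,dt}{\int\psi(t)^m\,dt}\le\ell^{1/2}\,\frac{e^{1-m}\int|t|^{1/2}\psi(t)\,dt}{|\{\psi\ge1\}|}\lesssim e^{-m}\ell^{1/2}.
\end{equation}

Let $w$ be the Fourier transform of $\chi f$, so that $\|w\|_2\le1$. By \eqref{two} we have $\chi f=\chi g=\chi h$. Since also $\hat g\in L^1$, we get
\[
w=\phi*\hat g=\phi*\hat h,\qquad \int w=\int\hat g=g(0)=f(0).
\]
We estimate $\int|w|$ separately over $F=(\partial B)_{K\ell}$ and over its complement. By the Cauchy--Schwarz inequality and \eqref{tube},
\[
\int_F|w|\le|F|^{1/2}\lesssim\ell^{1/2}.
\]
Now let $\xi\notin F$. We write $w(\xi)=\int\phi(t)\hat g(\xi-t)\,dt$ if $\xi\notin B$, and $w(\xi)=\int\phi(t)\hat h(\xi-t)\,dt$ if $\xi\in B$. In both cases the integrand vanishes unless $\xi\in B\triangle(B+t)$, and by \eqref{shift} this forces $|t|>K\ell$. Consequently,
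\begin{align*}
\int_{F^c}|w|&\le\int_{|t|>K\ell}\phi(t)\int_{B\triangle(B+t)}\big(|\hat g(\xi-t)|+|\hat h(\xi-t)|\big)\,d\xi\,dt\\
&\lesssim\big(\|g\|_2+\|h\|_2\big)\int_{|t|>K\ell}|t|^{1/2}\phi(t)\,dt\lesssim\ell^{1/2}.
\end{align*}
The second step uses the Cauchy--Schwarz inequality and \eqref{shift}, and the third uses \eqref{two} and \eqref{moment}. Thus $|f(0)|\le\int|w|\lesssim\ell^{1/2}$.
\end{proof}

\subsection{Averages over balls}

\begin{proof}[Proof of Lemma \ref{average}]
Put $b=\sup_{\xi\in B}|\xi|$ and $\kappa=\max(1,2\pi eb)$. The assumption on $n$ then implies $r<n$. Let $E=U\cap\Omega$. In this proof functions of $x$ are restricted to $E$, and $\|\cdot\|$ is the norm of $L^2(E)$. Let $\Pi$ be the orthogonal projection in $L^2(E)$ onto the polynomials of degree less than $n$, and let $\Pi^\perp=I-\Pi$. Then
\[
\int_U\rho=\sum_j\|\Pi f_j\|^2+\sum_j\|\Pi^\perp f_j\|^2 .
\]
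By Bessel's inequality the first sum is at most the rank of $\Pi$, which is at most $n^d$.

For the second sum, let $e_\xi(x)=e^{2\pi ix\cdot\xi}$ and let $X:L^2(B)\to L^2(E)$ be the operator $Xv=\Pi^\perp\check v$, whose kernel is $(\Pi^\perp e_\xi)(x)$. By \eqref{eigen} the functions $v_j=\mu_j^{-1/2}1_B\hat f_j$ are orthonormal and $Xv_j=\mu_j^{1/2}\Pi^\perp f_j$. Comparing with the Hilbert--Schmidt norm of $X$, we obtain
\[
\eps\sum_j\|\Pi^\perp f_j\|^2\le\sum_j\|Xv_j\|^2\le\int_B\|\Pi^\perp e_\xi\|^2\,d\xi .
\]
For $\xi\in B$, the Taylor polynomial of $e_\xi$ of degree $n-1$ at the centre of $U$ differs from $e_\xi$ on $U$ by at most $(2\pi br)^n/n!\le(\kappa r/n)^n\le\eps^{1/2}$. Hence $\|\Pi^\perp e_\xi\|^2\le\eps|U|$, and
\[
\int_U\rho\le n^d+|B||U|\lesssim n^d .\qedhere
\]
\end{proof}

\begin{remark}
Suppose only that $|(\partial A)_r|\lesssim r^{\beta_A}$ and $|(\partial B)_r|\lesssim r^{\beta_B}$ for $r\le1$, where $\beta_A,\beta_B\in(0,1]$. With $|t|^{\beta_B/2}$ in place of $|t|^{1/2}$ in \eqref{moment}, the proof of Lemma \ref{pointwise} gives $\rho(x)\lesssim(m/\dist(x,\partial\Omega))^{\beta_B}$. For $L\lesssim c$ the integration in Section \ref{sec:plunge} then gives $\Lambda_\eps(cA,B)\lesssim c^{d-\beta}L^\beta$ with $\beta=\min(\beta_A,\beta_B)$, with an extra factor $1+\log_+(c/L)$ if $\beta_A=\beta_B$. This recovers the eigenvalue count for fractal boundaries in \cite[Theorem 1.1]{AHIM}.
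\end{remark}

\section{The ends of the spectrum}\label{sec:ends}
It remains to prove Lemma \ref{ends}. Both of its inequalities come from a weak form of the classical inequalities of Remez and Tur\'an, which we prove for completeness.

\begin{claim}\label{remez}
Let $p(t)=\sum_ka_ke^{2\pi ikt}$, where $k$ runs over $n$ consecutive integers, and let $J$ be an interval of length $\theta\in(0,\frac12]$. Then
\[
\max|p|\le\left(\frac6\theta\right)^n\int_J|p| .
\]
\end{claim}

\begin{proof}
We may assume that $0\le k<n$ and $J=[0,\theta]$. Given $t\in[0,\frac\theta n]$, put $t_j=t+\frac{j\theta}n$ and $z_j=e^{2\pi it_j}$ for $0\le j<n$. Since $|z_j-z_k|\ge\frac{4\theta}n|j-k|$, Lagrange interpolation at the points $z_j$ gives
\[
\max|p|\le\sum_j\left(\frac n{2\theta}\right)^{n-1}\frac{|p(t_j)|}{j!\,(n-1-j)!}\le\frac{(n/\theta)^{n-1}}{(n-1)!}\sum_j|p(t_j)| .
\]
The mean value of the last sum over $t\in[0,\frac\theta n]$ is $\frac n\theta\int_J|p|$, and $\frac{n^n}{(n-1)!}\le ne^n\le6^n$.
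\end{proof}

\begin{proof}[Proof of Lemma \ref{ends}]
Translating $A$ or $B$ conjugates $S_{cA,B}$ by a unitary translation or modulation. We may therefore assume that both sets contain a cube $[0,s]^d$ with $0<s\le1$ and lie in a ball $\{|x|<R\}$. We take $\gamma=\max(12^{16R^2+1},10s^{-2})$. Recall that $\langle S_{cA,B}f,f\rangle=\int_B|\hat f|^2$ if $f$ vanishes outside $cA$.

For the first inequality, let $f$ be a unit vector vanishing outside $cA$. Push the measure $|\hat f(\xi)|^2d\xi$ forward to $\R/\Z$ by the map $\xi\mapsto\frac{\xi_1}{4R}$. The $k$-th Fourier coefficient of the resulting probability measure is the inner product of $f$ with a translate of $f$ by a vector of length $\frac{|k|}{4R}$, so it vanishes for $|k|\ge8cR^2$. Thus the measure has a density $p\ge0$ which is a trigonometric polynomial with at most $16cR^2+1$ consecutive frequencies, and $\max p\ge1$. No point of $B$ is mapped to $[\frac14,\frac34]$. By Claim \ref{remez},
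\[
1-\int_B|\hat f|^2\ge\int_{1/4}^{3/4}p\ge12^{-16cR^2-1}\ge\gamma^{-c}.
\]

For the second inequality, put $\tau=cs/n$ and $\theta=\tau s\le\frac12$. Consider the $n^d$-dimensional space of step functions
\[
f=\sum_{k\in\{0,\dots,n-1\}^d}a_k1_{\tau k+[0,\tau]^d},
\]
all of which vanish outside $cA$. With $p(t)=\sum_ka_ke^{-2\pi ik\cdot t}$ we have
\[
\|f\|_2^2=\tau^d\int_{[0,1]^d}|p|^2,\qquad|\hat f(\xi)|=\tau^d\,|p(\tau\xi)|\prod_{j=1}^d\left|\frac{\sin\pi\tau\xi_j}{\pi\tau\xi_j}\right| .
\]
On $[0,s]^d$ each factor of the product is at least $\frac2\pi$. For a polynomial in one variable, Claim \ref{remez} and the Cauchy--Schwarz inequality give $\int_0^\theta|p|^2\ge(\theta/6)^{2n}\int_0^1|p|^2$. Using this in each of the $d$ variables in turn, we find
\[
\int_B|\hat f|^2\ge\left(\frac2\pi\right)^{2d}\tau^d\int_{[0,\theta]^d}|p|^2\ge\left(\frac\theta{10}\right)^{2dn}\|f\|_2^2\ge\left(\frac c{\gamma n}\right)^{2dn}\|f\|_2^2 .
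\]
The max-min principle now gives the bound for $\lambda_{n^d}(cA,B)$.
\end{proof}

\end{document}
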